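\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Priv}{\operatorname{Priv}}
\newcommand{\Ber}{\operatorname{Ber}}
\newcommand{\HS}{\mathrm{HS}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{The sparse circular law via minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A_n$ be an $n\times n$ matrix of iid entries, each the product of a
Bernoulli variable with parameter $p\to0$ and a fixed complex random variable
with second moment $1$. The sparse circular law states that the eigenvalues of
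$(pn)^{-1/2}A_n$ equidistribute in the unit disc whenever $pn\to\infty$. It was
proved by Rudelson and Tikhomirov for real entries, and by Sah, Sahasrabudhe
and Sawhney in general.

We give a short, self-contained proof of the general statement. No limiting
singular value distribution is computed and no comparison with a Gaussian matrix
is made. Instead, the circular law is read off from a second moment and from the
exchangeability of the columns, and degeneracy is ruled out by following sums of
squared minors.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{spectral distribution} of an $n\times n$ matrix $M$ with eigenvalues
$\lambda_1,\dots,\lambda_n$ is the measure $\mu_M=n^{-1}\sum_i\delta_{\lambda_i}$.
The \emph{circular law} $\mu^\circ$ is the uniform probability measure on the
unit disc of $\C$. We say that random probability measures $\mu_n$ converge to
$\mu^\circ$ \emph{in probability} if $\mu_n(E)\to\mu^\circ(E)$ in probability
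for every Borel set $E$ whose boundary has zero area.

Following work of Girko \cite{Gir}, Bai \cite{Bai} and many others (see
\cite{BC}), Tao and Vu \cite{TV10} showed that $\mu^\circ$ is the limiting
spectral distribution of matrices with iid centred entries of finite variance,
suitably scaled. For sparse matrices, in which each entry is kept with
probability $p\to0$, the same limit was obtained under successively weaker
hypotheses by G\"otze and Tikhomirov \cite{GT}, Tao and Vu \cite{TV08}, Wood
\cite{Wood}, and Basak and Rudelson \cite{BR}. Rudelson and Tikhomirov \cite{RT}
reached the optimal condition $pn\to\infty$ for real entries. Sah, Sahasrabudhe
and Sawhney \cite{SSS} then found a much shorter argument, based on their work
on bounded $pn$ \cite{SSSb}, which also covers complex entries.

\begin{theorem}[\cite{RT,SSS}]\label{thm:main}
Let $\xi$ be a complex random variable with $\EE|\xi|^2=1$, and let $p=p_n$
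satisfy $p\to0$ and $pn\to\infty$. Let $A_n$ be an $n\times n$ matrix whose
entries are independent copies of $\Ber(p)\cdot\xi$, the two factors being
independent. Then the spectral distribution of $(pn)^{-1/2}A_n$ converges to the
circular law in probability.
\end{theorem}

The purpose of this paper is to give a simpler proof of Theorem~\ref{thm:main}.
To our knowledge the simplest previous proof is that of \cite{SSS}. It has two
parts, and we treat them differently.

The first part identifies the limit. In \cite{SSS} this is done by finding the
limiting singular value distribution of the shifted matrix, by truncation and the
trace method, and then using known properties of the Gaussian limit. We replace
all of this with two short computations, which give upper and lower bounds in
terms of the same explicit product. The lower bound comes from comparing the
addition of a random row with the deletion of a random column, and appears to be
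new.

The second part shows that the determinant is not ruined by a few nearly singular
directions. Here we keep the strategy of \cite{SSS}: the last rows and columns are
revealed one at a time, and unique neighbours are used to show that near-kernel
vectors are spread out. We run this process on sums of squared minors rather than
on singular values. The vectors that govern a step are then explicit lists of
cofactors, and there is no need for the basis lemma of \cite{LLTTY} or for
separate treatments of large and small codimension. Of the four quasi-randomness
conditions in \cite{SSS}, one remains; the other three give way to Markov's
inequality for the sum of the moduli of the entries. The analysis of the random
walk becomes a union bound.

Several other ideas are borrowed. Random walks on the corank go back to Costello,
Tao and Vu \cite{CTV}, and sums of squared minors are familiar from volume
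sampling \cite{DRVW}. The formula for the second moment of a determinant is
classical. Han and Song \cite{HanSong} recently used it to prove circular laws
for general variance profiles, under a hypothesis on the entries that excludes
atoms; their lower bound uses a fourth moment and concentration. Averaging
determinants of submatrices over the shift also appears in the treatment of the
dense case by Bai and Hu \cite{BH}. Our anti-concentration lemma is a vector form
of the Kolmogorov--Rogozin inequality, proved by Esseen's method \cite{Ess}, and
the final passage from potentials to measures follows \cite{TV10}. None of the
results of these papers is assumed below.

\section{Description of method}\label{sec:method}

Put $d=pn$, $X=d^{-1/2}A_n$ and $M=X-zI$, where $z\in\C$. We write $M_{a,b}$ for
the top left $a\times b$ corner of $M$. We shall use the identity
\begin{equation}\label{eq:jensen}
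\frac1{2\pi}\int_0^{2\pi}\log|\rho e^{i\theta}-\lambda|\,d\theta
=\log\max\{\rho,|\lambda|\}.
\end{equation}
The logarithmic potentials of $\mu_X$ and $\mu^\circ$ are, up to the usual sign,
\[
U_n(z)=\frac1n\log|\det M|
\qquad\text{and}\qquad
U(z)=\frac12\int_0^1\log\max\{|z|^2,x\}\,dx,
\]
where the second formula follows from \eqref{eq:jensen}. Our goal is to show that
$U_n\to U$ in $L^1$ when $z$ is chosen at random from a disc. The link between
the two is the product
\[
\Pi_m(z)=\prod_{i=1}^m\max\{|z|^2,i/n\}.
\]
Comparing the sum of a monotone function with its integral, we see that
\begin{equation}\label{eq:riemann}
\frac1{2n}\log\Pi_m(z)\to U(z)
\quad\text{uniformly on bounded sets, if $m\le n$ and $m/n\to1$.}
\end{equation}

The proof rests on three lemmas. The first bounds the determinant from above.

\begin{lemma}\label{lem:upper}
For $z\ne0$ we have $\EE|\det M|^2\le(n+1)(1+n/|z|)^2\,\Pi_n(z)$.
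\end{lemma}

The second is a matching lower bound for a regularized determinant. For a matrix
$B$, let $D_r(B)$ be the sum of the squared moduli of its $r\times r$ minors, with
$D_0(B)=1$. If $B$ has $b$ columns then, by the Cauchy--Binet formula,
\begin{equation}\label{eq:CB}
F_t(B):=\det(tI+B^*B)=\sum_{r=0}^b t^{\,b-r}D_r(B).
\end{equation}

\begin{lemma}\label{lem:lower}
There is a sequence $\gamma=\gamma_n\to0$ with the following property. If
$t,\rho>0$, $m<n$, and $z$ is uniform on the circle $|z|=\rho$ and independent of
$X$, then
\[
\EE\log F_t(M_{m+1,m})\ge\log\Pi_m(\rho)-\gamma n/t.
\]
\end{lemma}

The reason is as follows. Let $R=(tI+M_{m,m}^*M_{m,m})^{-1}$. Adding a row to
$M_{m,m}$ multiplies $F_t$ by about $1+\tr R/n$. Deleting a column multiplies it
by a diagonal entry of $R$, which is $\tr R/m$ on average. The unknown trace
cancels and leaves a gain of at least $m/n$. The first $\rho^2n$ factors of
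$\Pi_m$ come from \eqref{eq:jensen} instead.

When $t$ is small and $m=n-o(n)$, Lemma~\ref{lem:lower} forces $D_r$ to be large
for some $r=n-o(n)$. The third lemma raises $r$ all the way to $n$, where
$D_n(M)=|\det M|^2$. Let
\[
B_k=M_{n-\lfloor k/2\rfloor,\,n-\lceil k/2\rceil},
\]
so that $B_0=M$ and $B_{k-1}$ is $B_k$ with one more row or column.

\begin{lemma}\label{lem:process}
Fix $z\neq0$ and let $K=o(n)$ be a positive integer. With probability $1-o(1)$,
\[
|\det M|^2\ge e^{-o(n)}\max_{r\ge n-3K/4}D_r(B_K).
\]
\end{lemma}

The point is that each new row or column usually lets us increase $r$ by one at
a small cost. We have $K$ opportunities, and need at most $3K/4$ successes.

We prove Lemma~\ref{lem:process} in Sections~\ref{sec:prelim}--\ref{sec:analysis},
and Lemmas~\ref{lem:upper} and~\ref{lem:lower} in Section~\ref{sec:bulk}. In
Section~\ref{sec:completion} we deduce Theorem~\ref{thm:main}.

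\section{A few preliminaries}\label{sec:prelim}

Throughout, $n$ is large, so that $d$ is large and $p\le1/2$. Implicit constants
may depend on $\xi$, and ``whp'' means with probability $1-o(1)$. We set
\[
\beta=\PP(|\xi|\ge1),\qquad \mu=\EE X_{11},\qquad
s_0=\frac{\log d}{4p}=\frac{n\log d}{4d}.
\]
Since $\EE|\xi|^2=1$, we have $\beta>0$, $\EE|X_{11}|^2=1/n$ and $n|\mu|^2\le p$.
A \emph{random row} is a row vector, of length at most $n$, whose entries are
independent copies of $X_{11}$.

Clearly $D_r$ is unchanged by transposition and does not decrease when a row or
column is added. The following fact describes the effect of a new row exactly.

\begin{fact}\label{fact:cofactors}
Let $B$ have $b$ columns, let $0\le r<b$, and suppose $D_r(B)>0$. There are
vectors $v_1,\dots,v_b$ in some $\C^N$ such that:
\begin{enumerate}
\item[(a)] if $B'$ is $B$ with the row $y$ added, then
$D_{r+1}(B')=D_{r+1}(B)+D_r(B)\,\|\sum_jy_jv_j\|^2$;
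\item[(b)] $\|v_j\|\le1$ for all $j$, and $\sum_j\|v_j\|^2=b-r$;
\item[(c)] $\|\sum_jB_{ij}v_j\|^2\le D_{r+1}(B)/D_r(B)$ for every row $i$ of $B$.
\end{enumerate}
\end{fact}

\begin{proof}
List the $(r+1)\times(r+1)$ minors of $B'$ that use the new row, and divide the
list by $D_r(B)^{1/2}$. The result is linear in $y$, so it equals $\sum_jy_jv_j$
for some vectors $v_j$. This gives (a). Taking $y$ to be the $j$th unit vector
shows that $D_r(B)\|v_j\|^2$ is the contribution to $D_r(B)$ of the minors that
avoid column $j$. Each minor avoids $b-r$ columns, which gives (b). If $y$ is row
$i$ of $B$, then the listed minors that repeat this row vanish, and the others are
distinct minors of $B$, up to sign. This gives (c).
\end{proof}

\section{Unique neighbours and spreadness}\label{sec:spread}

In this section we show that if the right-hand side of
Fact~\ref{fact:cofactors}(c) is tiny, then many of the $v_j$ are not. ``Many''
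means at least $s_0$, which is enough for a random row to meet them, as
$ps_0\to\infty$. The two lemmas here are reduced forms of the corresponding ones
in \cite{SSS}.

Let $S$ be a set of columns of a matrix $B$. Row $i$ is \emph{private} for
$j\in S$ if $|B_{ij}|\ge d^{-1/2}$ and $B_{il}=0$ for all $l\in S\setminus\{j\}$.
Let $\Priv(S)$ be the set of $j\in S$ that have a private row. For $h>0$, we call
a matrix $B$ with at most $n$ rows and columns \emph{$h$-good} if
$\sum_{i,j}|B_{ij}|\le nd$ and
\begin{equation}\label{eq:expansion}
|\Priv(S)|>\frac{|S|}{\log(n/|S|)}
\end{equation}
for all sets of columns $S$ with $h/2\le|S|\le s_0$.

\begin{lemma}\label{lem:expansion}
Let $|z|\ge d^{-1/2}$, $a\ge n/2$ and $b\in\{a,a+1\}$. For each integer
$1\le s\le s_0$, the probability that \eqref{eq:expansion} fails for some set of
$s$ columns of $M_{a,b}$ is at most $d^{-s}$.
\end{lemma}

\begin{proof}
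Put $g=\lfloor s/\log(n/s)\rfloor\le s/2$. If \eqref{eq:expansion} fails for $S$,
then some $T\subseteq S$ of size $s-g$ is disjoint from $\Priv(S)$. Fix $S$ and
$T$, and consider the rows, which are independent.

A row $i\in T\cap[a]$ is private for column $i$, because of the entry $-z$, unless
$X$ has a non-zero entry in $\{i\}\times S$. The latter has probability at most
$ps$. There are also at least $n/4$ rows outside $S$. Each is private for a column
of $T$ with probability at least
\[
|T|\,\beta p(1-p)^{s-1}\ge\tfrac12\beta ps\,e^{-2ps}\ge\tfrac12\beta ps\,d^{-1/2}.
\]
Hence $T\cap\Priv(S)=\emptyset$ with probability at most
$(ps)^{|T\cap[a]|}e^{-\beta s\sqrt d/8}$.

We now sum over $S$ and $T$. As $b\le a+1$, the set $T$ is determined by
$T\cap[a]$, so
\[
\sum_T(ps)^{|T\cap[a]|}\le\sum_{q\le s}\binom nq(ps)^q
\le d^s\sum_q\frac{s^q}{q!}\le(ed)^s.
\]
Given $T$, there are at most $\binom ng\le(n/s)^g\,s^g/g!\le e^{2s}$ choices of
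$S$. The total is at most $(e^3d)^se^{-\beta s\sqrt d/8}\le d^{-s}$.
\end{proof}

\begin{lemma}\label{lem:spread}
Let $1\le h\le e^{-4}n$ and let $B$ be $h$-good. Put
\[
\Lambda=\log(n/h),\qquad\kappa=(h/n)^6,\qquad\ell=\lceil9\Lambda^2\rceil.
\]
Suppose that $\|v_j\|\le1$ for all $j$, that $\sum_j\|v_j\|^2=h$, and that
$\|\sum_jB_{ij}v_j\|\le\kappa^\ell$ for all $i$. Then $\|v_j\|\ge\kappa^\ell$ for
at least $\max\{h/2,s_0\}$ values of $j$.
\end{lemma}

\begin{proof}
Let $S_\nu=\{j:\|v_j\|\ge\kappa^\nu\}$. These sets increase with $\nu$, and
$|S_1|\ge h-n\kappa^2\ge h/2$. Suppose for a contradiction that $|S_\ell|<s_0$.
Then $h\le2s_0\le n/\sqrt d$, so $d\le(n/h)^2$.

Fix $1\le\nu<\ell$ and put $s=|S_{\nu+1}|$. If $j\in S_\nu\cap\Priv(S_{\nu+1})$
has private row $i$, then
\[
d^{-1/2}\kappa^\nu\le\|B_{ij}v_j\|
\le\kappa^\ell+\sum_{l\notin S_{\nu+1}}|B_{il}|\,\|v_l\|
\le\kappa^{\nu+1}\Big(1+\sum_l|B_{il}|\Big).
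\]
Distinct columns have distinct private rows, so summing over $j$ gives
\[
|S_\nu\cap\Priv(S_{\nu+1})|\le\kappa\sqrt d\,(n+nd)\le\kappa nd^2
\le he^{-\Lambda}\le\frac s{4\Lambda},
\]
where we used $h\le2s$ and $\Lambda\ge4$. On the other hand,
\eqref{eq:expansion} gives $|\Priv(S_{\nu+1})|\ge s/(2\Lambda)$. Therefore
$|S_\nu|\le(1-1/(4\Lambda))|S_{\nu+1}|$. Multiplying these inequalities, we get
\[
h/2\le|S_1|\le ne^{-(\ell-1)/(4\Lambda)}\le ne^{-2\Lambda}=h^2/n,
\]
which is false.
\end{proof}

\section{A step in the process}\label{sec:step}

We now show that one new row usually raises the order of the minors by one.
Define
\[
\eta_h=\exp\big(-120\log^3(n/h)\big).
\]

\begin{lemma}\label{lem:step}
Let $B$ be an $h$-good matrix with $b$ columns, where $h=b-r$ satisfies
$1\le h\le e^{-4}n$ and $r\ge0$. Let $B'$ be $B$ with the row $x+w$ added, where
$x$ is a random row and $w$ is deterministic. Then
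\[
\PP\big(D_{r+1}(B')<\eta_hD_r(B)\big)=O\big((\log d)^{-1/2}+h/n\big).
\]
\end{lemma}

We need the following anti-concentration inequality.

\begin{lemma}\label{lem:anti}
Let $v_1,\dots,v_b,u\in\C^N$, and suppose that $\|v_j\|\ge\rho>0$ for all $j$ in a
set $S$ of size $s\ge1$. If $x$ is a random row and $\theta>0$, then
\[
\PP\Big(\Big\|u+\sum_jx_jv_j\Big\|\le\theta\Big)
=O\Big(\frac1{\sqrt{ps}}+\frac\theta\rho\sqrt{\frac ns}\,\Big).
\]
\end{lemma}

\begin{proof}
Let the coordinates of $g\in\C^N$ have independent standard normal real and
imaginary parts, and let $\varphi(\zeta)=\EE e^{i\Re(X_{11}\zeta)}$. For all
$y\in\C^N$,
\[
\one(\|y\|\le\theta)\le2e^{-\|y\|^2/(2\theta^2)}
=2\,\EE_g\,e^{i\Re\langle y,g\rangle/\theta}.
\]
By independence of the $x_j$ and the AM--GM inequality, the probability in
question is at most
\begin{equation}\label{eq:fourier}
2\,\EE_g\prod_{j\in S}|\varphi(\langle v_j,g\rangle/\theta)|
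\le2\max_{j\in S}\EE_g|\varphi(\langle v_j,g\rangle/\theta)|^s.
\end{equation}
Write $\varphi=1-p+p\psi$, where $\psi(\zeta)=\EE e^{i\Re(\xi\zeta)/\sqrt d}$. Then
$|\varphi|^2\le1-2p(1-p)(1-\Re\psi)\le e^{-p(1-\Re\psi)}$. Let $\xi'$ be $\xi$
conditioned on $|\xi|\ge1$, and put $L=\beta ps/2$. Discarding the event
$|\xi|<1$ in $1-\Re\psi$ and applying Jensen's inequality gives
\[
|\varphi(\langle v_j,g\rangle/\theta)|^s\le\EE_{\xi'}\,e^{-L(1-\cos\Gamma)},
\qquad\text{where}\quad
\Gamma=\frac{\Re(\xi'\langle v_j,g\rangle)}{\theta\sqrt d}.
\]
Given $\xi'$, the variable $\Gamma$ is normal with standard deviation
$\sigma\ge\rho/(\theta\sqrt d)$. Its density is unimodal with maximum
$(2\pi)^{-1/2}\sigma^{-1}$, so the density of $\Gamma$ modulo $2\pi$ is at most
$1+1/\sigma$. Since $\int_{-\pi}^\pi e^{-L(1-\cos y)}\,dy=O(L^{-1/2})$, the
right-hand side of \eqref{eq:fourier} is
$O\big((ps)^{-1/2}(1+\theta\sqrt d/\rho)\big)$, as claimed.
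\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
Take $\kappa$ and $\ell$ as in Lemma~\ref{lem:spread}, and note that
$\eta_h\le\kappa^{2(\ell+1)}$. If $D_{r+1}(B)\ge\kappa^{2\ell}D_r(B)$, then the
event cannot occur, because $D_{r+1}(B')\ge D_{r+1}(B)$. Otherwise $D_r(B)>0$, and
the vectors of Fact~\ref{fact:cofactors} satisfy the hypotheses of
Lemma~\ref{lem:spread}, by (b) and (c). So $s\ge\max\{h/2,s_0\}$ of them have norm
at least $\kappa^\ell$. By (a), the event implies
$\|\sum_j(x_j+w_j)v_j\|\le\kappa^{\ell+1}$. By Lemma~\ref{lem:anti}, this has
probability $O\big((ps_0)^{-1/2}+\kappa\sqrt{n/h}\big)$, which is enough.
\end{proof}

\section{Analysis of the process}\label{sec:analysis}

We now apply Lemma~\ref{lem:step} along the sequence $B_K,B_{K-1},\dots,B_0$. As
in \cite{SSS}, we try to raise $r$ only when it has fallen behind schedule. This
keeps the codimension $h$ large enough for a union bound over all times.

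\begin{proof}[Proof of Lemma~\ref{lem:process}]
For $1\le k\le K$, \emph{step $k$} is the passage from $B_k$ to $B_{k-1}$. Let
$\widetilde B_k$ be $B_k$ for even $k$ and its transpose for odd $k$. Then
$\widetilde B_k$ is distributed as $M_{a,b}$, with $a=n-\lceil k/2\rceil$ and
$b=n-\lfloor k/2\rfloor$. Step $k$ adds to $\widetilde B_k$ a row $x+w$, where $x$
is a random row independent of $B_k$ and $w$ is deterministic.

We have $\EE\sum_{i,j}|M_{ij}|\le n(\sqrt d+|z|)=o(nd)$. Also
$\sum_{k\ge1}\sum_{s\ge k/8}d^{-s}=o(1)$. So by Markov's inequality and
Lemma~\ref{lem:expansion}, whp
\begin{equation}\label{eq:allgood}
\widetilde B_k\text{ is $(k/4)$-good for every }1\le k\le K.
\end{equation}

Choose an integer $0\le q_K\le3K/4$ maximizing $D_{n-q_K}(B_K)$, and define
$q_{K-1},\dots,q_0$ as follows. Step $k$ is \emph{active} if $q_k>3k/4$. In that
case $h=q_k-\lfloor k/2\rfloor$ satisfies $h\ge q_k/3>k/4$, and we say that the
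step \emph{succeeds} if
\[
D_{n-q_k+1}(B_{k-1})\ge\eta_h\,D_{n-q_k}(B_k).
\]
Put $q_{k-1}=q_k-1$ after a success, and $q_{k-1}=q_k$ in all other cases.

Suppose that $q_0=0$. Each value $q\in\{1,\dots,q_K\}$ is left exactly once, at a
cost $\eta_h\ge\eta_{q/3}$. The other steps cost nothing, since $D_r$ is monotone.
Thus
\[
|\det M|^2=D_n(B_0)\ge D_{n-q_K}(B_K)\exp\Big(-120\sum_{q=1}^K\log^3(3n/q)\Big).
\]
The sum is at most $n\int_0^{K/n}\log^3(3/x)\,dx=o(n)$, as required.

It remains to show that $q_0=0$ whp. Call step $k$ \emph{bad} if it is active,
$\widetilde B_k$ is $(k/4)$-good, and the step does not succeed. The matrix $B_k$
determines $q_k$ and the outcomes of all earlier steps. By Lemma~\ref{lem:step},
with $r=n-q_k$, the conditional probability that step $k$ is bad, given $B_k$, is
at most
\[
\delta=O\big((\log d)^{-1/2}+K/n\big)=o(1).
\]
Suppose that \eqref{eq:allgood} holds and $q_0\ge1$. Let $k$ be the least index
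with $q_k\le3k/4$; then $1\le k\le K$. The steps $k-1,\dots,1$ are all active, and
at most $q_k-1\le3k/4-1$ of them succeed. So at least $k/4$ of them are bad. The
probability that this happens for some $k$ is at most
$\sum_{k\ge1}2^k\delta^{k/4}=o(1)$.
\end{proof}

\section{Proof of Lemmas~\ref{lem:upper} and~\ref{lem:lower}: identifying the limit}
\label{sec:bulk}

We begin with the upper bound.

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
Let $J$ be the all-ones matrix and write $M=Y+W$, where $W=\mu J-zI$. The entries
of $Y$ are independent and centred, with variance at most $1/n$. Expand
$\det(Y+W)$ as a polynomial in these entries. Distinct monomials are orthogonal in
$L^2$, and each $r\times r$ minor of $W$ is, up to sign, the coefficient of
$(n-r)!$ monomials of degree $n-r$. Hence
\[
\EE|\det M|^2\le\sum_{r=0}^n\frac{(n-r)!}{n^{n-r}}\,D_r(W).
\]
The matrix $W$ is normal, with eigenvalues $n\mu-z,-z,\dots,-z$, and $|\mu|\le1$.
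So \eqref{eq:CB} gives $D_r(W)\le(1+n/|z|)^2\binom nr|z|^{2r}$. Finally,
\[
\frac{(n-r)!}{n^{n-r}}\binom nr|z|^{2r}
=|z|^{2r}\prod_{i=r+1}^n\frac in\le\Pi_n(z).\qedhere
\]
\end{proof}

For the lower bound we use a standard law of large numbers.

\begin{fact}\label{fact:LLN}
There is a sequence $\gamma=\gamma_n\to0$ such that
$\EE|xRx^*-\tr R/n|\le\gamma\|R\|$ for every random row $x$ and every
deterministic positive semidefinite matrix $R$ of the same dimension.
\end{fact}

\begin{proof}
We may assume $\|R\|=1$. The diagonal contributes $\sum_jR_{jj}(|x_j|^2-1/n)$.
Split $|x_j|^2$ according to whether it exceeds $d^{-1/2}$. The lower part has
variance at most $d^{-1/2}/n$, and the upper part has mean $\tau/n$, where
$\tau=\EE|\xi|^2\one(|\xi|>d^{1/4})\to0$. So the diagonal contribution is at most
$d^{-1/4}+2\tau$ in $L^1$.

The off-diagonal part $R'$ of $R$ has norm at most $1$. Let $y=x-\EE x$. Since
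$\|\EE x\|^2\le p$ and $\EE\|y\|^2\le1$, we have
$\EE|xR'x^*-yR'y^*|\le2\sqrt p+p$. Lastly,
$\EE|yR'y^*|^2\le2n^{-2}\sum_{i,j}|R_{ij}|^2\le2/n$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
First fix $z$ and $1\le i<n$. Put $B=M_{i,i}$ and $R=(tI+B^*B)^{-1}$, so that
$\|R\|\le1/t$. The last row $x$ of $M_{i+1,i}$ is a random row independent of $B$.
The matrix determinant lemma and Cramer's rule give
\[
F_t(M_{i+1,i})=F_t(B)\,(1+xRx^*)\qquad\text{and}\qquad
F_t(M_{i,i-1})=F_t(B)\,R_{ii}.
\]
Since $\log(1+\cdot)$ is $1$-Lipschitz on $[0,\infty)$, Fact~\ref{fact:LLN} gives
\[
\EE\log(1+xRx^*)\ge\EE\log(1+\tr R/n)-\gamma/t\ge\EE\log(\tr R/n)-\gamma/t.
\]
The law of $B$ is invariant under applying the same permutation to its rows and
columns. So $R_{11},\dots,R_{ii}$ are identically distributed and, by concavity,
\[
\EE\log R_{ii}=\EE\,\frac1i\sum_{j=1}^i\log R_{jj}\le\EE\log(\tr R/i).
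\]
All these expectations are finite, and subtracting them we obtain
\begin{equation}\label{eq:increment}
\EE\log F_t(M_{i+1,i})-\EE\log F_t(M_{i,i-1})\ge\log(i/n)-\gamma/t.
\end{equation}

Now let $z$ be uniform on $|z|=\rho$, and put
$m_0=\min\{m,\lfloor\rho^2n\rfloor\}$. By \eqref{eq:CB} we have
$F_t(M_{m_0+1,m_0})\ge|\det M_{m_0,m_0}|^2$. Up to sign, this determinant is a
monic polynomial in $z$ of degree $m_0$, so \eqref{eq:jensen} gives
\[
\EE\log F_t(M_{m_0+1,m_0})\ge m_0\log\rho^2.
\]
Adding \eqref{eq:increment} for $m_0<i\le m$ completes the proof.
\end{proof}

\section{Completion of the proof}\label{sec:completion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
With $\gamma$ as in Lemma~\ref{lem:lower}, choose $t=t_n\in(0,1)$ such that
$t\to0$ and $\gamma/t\to0$. Then choose an odd integer $K\ge11$ such that $K=o(n)$
and $(K/n)\log(1/t)\to\infty$. Put $m=n-(K+1)/2$, so that $B_K=M_{m+1,m}$.

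Fix a disc $\Omega$ centred at $0$, and let $z$ be uniform in $\Omega$ and
independent of $X$. From now on, probabilities and expectations are over both $X$
and $z$. By bounded convergence, anything that holds whp for each fixed $z\ne0$
still holds whp. Let
\[
V_n=\frac1{2n}\log F_t(B_K)\qquad\text{and}\qquad G_n=\frac1{2n}\log F_1(M)\ge0.
\]
By \eqref{eq:CB} and the AM--GM inequality,
\[
\max\{U_n,V_n\}\le G_n\le\tfrac12\log\big(1+\|M\|_{\HS}^2/n\big).
\]
As $\EE\|M\|_{\HS}^2=O_\Omega(n)$, the sequence $G_n$ is bounded in $L^2$. The
negative part of $U_n$ is also bounded in $L^2$. Indeed, $U_n$ is an average of
functions $\log|z-\lambda|$, whose negative parts are bounded in $L^2(\Omega)$
uniformly in $\lambda$. Thus $U_n$ is bounded in $L^2$.

We claim that
\begin{equation}\label{eq:three}
\liminf_{n\to\infty}\EE(V_n-U)\ge0,\qquad
\EE(U_n-U)_+\to0,\qquad
\EE(V_n-U_n)_+\to0.
\end{equation}
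The first statement follows from Lemma~\ref{lem:lower} and \eqref{eq:riemann}, on
conditioning on $|z|$. For the other two it suffices to prove convergence in
probability, since the variables involved are bounded in $L^2$. For the second,
this follows from Lemma~\ref{lem:upper}, Markov's inequality and
\eqref{eq:riemann}. For the third, note that $r<n-3K/4$ implies $m-r\ge K/5$.
Hence, by \eqref{eq:CB} and Lemma~\ref{lem:process}, whp
\[
F_t(B_K)\le n\max_{r\ge n-3K/4}D_r(B_K)+t^{K/5}F_1(M)
\le e^{o(n)}|\det M|^2+t^{K/5}F_1(M),
\]
and so
\[
V_n\le\max\Big\{U_n,\;G_n-\frac K{10n}\log\frac1t\Big\}+o(1).
\]
Since $G_n-U_n$ is bounded in $L^2$ and $(K/n)\log(1/t)\to\infty$, the maximum
equals $U_n$ whp. This proves \eqref{eq:three}.

It follows that $\EE|U_n-U|\to0$, because
\[
|U_n-U|\le2(U_n-U)_++(V_n-U_n)_+-(V_n-U).
\]
Now let $f$ be smooth and supported in $\Omega$. As $\Delta\log|z|=2\pi\delta_0$,
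\[
\int f\,d\mu_X-\int f\,d\mu^\circ
=\frac1{2\pi}\int_\Omega\Delta f(z)\,\big(U_n(z)-U(z)\big)\,d^2z\to0
\]
in probability. The disc $\Omega$ was arbitrary, so this holds for every smooth
$f$ of compact support. Finally, let $E$ be a Borel set whose boundary has zero
area. Approximating the indicators of $E$ and of its complement from below by such
functions shows that $\mu_X(E)\to\mu^\circ(E)$ in probability.
\end{proof}

\end{document}
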